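\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bn}{\mathbf{n}}

\title{Sharp relative Tur\'an numbers of complete multipartite hypergraphs with slowly growing parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $K$ be the complete $r$-partite $r$-graph with parts of sizes $2\le s_1\le\dots\le s_r$, and let $A=\sum_{k=2}^r s_1\cdots s_{k-1}$. Spiro and Verstra\"ete proved that every $r$-graph of maximum degree $\Delta$ has a $K$-free subgraph containing a proportion $\Delta^{-1/A-o(1)}$ of its edges, provided the $s_k$ grow fast enough. With the best available constructions, their theorem requires tower-type growth. We remove the $o(1)$, which answers their question and gives a bound that is sharp up to a constant factor. We also replace tower-type growth by geometric, and even subexponential, growth. For instance, the sharp bound holds for $K_{2,4,8,\dots,2^r}$ for every $r$. For arbitrary part sizes, we show that complete $r$-partite hosts are the worst hosts up to a polylogarithmic factor.
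\end{abstract}

\section{Introduction}

For $r$-graphs $H$ and $F$, let $\ex(H,F)$ be the largest number of edges in an $F$-free subgraph of $H$. Fix $r\ge2$ and integers $2\le s_1\le\dots\le s_r$, and put
\[
K=K_{s_1,\dots,s_r},\qquad a_k=\prod_{i<k}s_i\quad(1\le k\le r+1),\qquad A=a_2+\dots+a_r .
\]
We study
\[
\rho(\Delta)=\inf_H \frac{\ex(H,K)}{e(H)},
\]
where $H$ ranges over $r$-graphs with at least one edge and maximum degree at most $\Delta$. Constants may depend on $s_1,\dots,s_r$ unless they are called absolute.

\subsection{Previous results}

For $2\le k\le r$, consider the following statement about ordinary Tur\'an numbers of $k$-graphs:
\begin{equation}
\ex(n,K_{s_1,\dots,s_k})=\Omega(n^{k-1/a_k}).\tag{$\mathrm T_k$}
\end{equation}
Spiro and Verstra\"ete \cite[Theorem 1.2 and Section 4]{SV} proved that
\begin{equation}\label{eq:upper}
\rho(\Delta)=O(\Delta^{-1/A})\qquad\text{for all }s_1,\dots,s_r,
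\end{equation}
and that
\begin{equation}\label{eq:SV}
\rho(\Delta)=\Omega\bigl(\Delta^{-1/A}(\log\Delta)^{2-r}\bigr)\qquad\text{if all of }(\mathrm T_2),\dots,(\mathrm T_r)\text{ hold.}
\end{equation}
They remarked that the logarithms can be replaced by iterated logarithms, and asked whether the error term can be removed for $r\ge3$. The case $r=2$ is due to Perarnau and Reed \cite{PR}.

The statements $(\mathrm T_k)$ are open in general. The statement $(\mathrm T_2)$ holds if $s_2>(s_1-1)!$ by Alon, R\'onyai and Szab\'o \cite{ARS}, and if $s_2>9^{s_1}s_1^{4s_1^{2/3}}$ by Bukh \cite[Theorem 1]{Bukh}. For $k\ge3$, Ma, Yuan and Zhang \cite{MYZ} proved $(\mathrm T_k)$ for large $s_k$, and Pohoata and Zakharov \cite{PZ} for $s_k>((k-1)(a_k-1))!$. The best general threshold is $s_k>9^{(1+o(1))a_k}$, due to Chen, Liu, Yang and Ye \cite{CLYY}. Menezes \cite{Men} recently proved $(\mathrm T_3)$ when $s_1=s_2=2$. Since \eqref{eq:SV} needs $(\mathrm T_k)$ for every $k$, these results determine the exponent of $\rho$ only for sequences in which $s_r$ is a tower of height $r-O(1)$.

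\subsection{New results}

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that
\[
\rho(\Delta)=\Theta(\Delta^{-1/A})
\]
in each of the following cases.
\begin{enumerate}
\item[(a)] All of $(\mathrm T_2),\dots,(\mathrm T_r)$ hold.
\item[(b)] $\displaystyle s_k-s_{k-1}\ge C\,\frac{s_1^2\,s_k}{(\ln s_k)^2}$ for all $2\le k\le r$.
\item[(c)] $r\ge3$, $s_1=2$, $s_3\ge7$, and $s_k\ge\frac32(s_{k-1}+1)$ for all $3\le k\le r$.
\end{enumerate}
\end{thm}

Part (a) answers the question of Spiro and Verstra\"ete. Parts (b) and (c) are unconditional, and they are the main contribution. For a suitable absolute constant $C_0$, part (b) applies whenever
\[
s_2\ge C_0^{\,s_1}\qquad\text{and}\qquad s_k\ge2s_{k-1}\quad(3\le k\le r).
\]
It also applies to $s_k=\lceil\exp(Mk^{1/3})\rceil$ for $k\ge2$, with $M=M(s_1)$ large, so $s_r$ may be subexponential in $r$. Part (c) covers $K_{2,4,8,\dots,2^r}$. We do not prove $(\mathrm T_3),\dots,(\mathrm T_r)$ in these cases; the proof avoids them.

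Our other results need little or no growth. Let $\zeta(\Delta)$ be the minimum of $\ex(Q,K)/e(Q)$ over \emph{complete} $r$-partite $r$-graphs $Q$ with nonempty parts and maximum degree at most $\Delta$.

\begin{thm}\label{thm:transfer}
For all $s_1,\dots,s_r$ there is $c>0$ such that, for all $\Delta\ge2$,
\[
c\,(\log\Delta)^{2-r}\zeta(\Delta)\le\rho(\Delta)\le\zeta(\Delta).
\]
\end{thm}

\begin{cor}\label{cor:all}
\begin{enumerate}
\item[(a)] For all $s_1,\dots,s_r$ we have $\rho(\Delta)\ge\Delta^{-\frac{r}{(r-1)(A+1)}-o(1)}$.
\item[(b)] If $r\ge3$, $(\mathrm T_2)$ holds and $s_3\ge s_1+s_2-1$, then $\rho(\Delta)\ge\Delta^{-(1+\theta)/A-o(1)}$, where $\theta=(s_1-1)^2/(s_1s_2s_3-1)$.
\end{enumerate}
\end{cor}

Thus the exponent $1/A$ is always correct to within a factor $r/(r-1)$. We do not determine the exact exponent for all part sizes. Already for $r=2$, that is the Zarankiewicz problem.

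\subsection{Outline}

Section~\ref{sec:reduce} reduces the problem to complete $r$-partite hosts of arbitrary shape. It combines an inequality for codegrees with the random homomorphism method of \cite{FKP,PR,SV}. Many shapes can then be handled by $(\mathrm T_2)$ or by random deletion.

For the remaining shapes, Section~\ref{sec:alg} gives a random algebraic construction over $\F_q$. As in \cite{Conlon} we use independent random polynomials, and as in \cite{Bukh} we cut the vertex set down by further random polynomials. In such constructions a common neighbourhood is defined by $a_k$ equations, and B\'ezout's theorem normally gives a bound exponential in $a_k$. For our shapes, it turns out that a failure probability $q^{-b}$ is affordable, where $b$ depends essentially only on $s_1$ and $s_k/s_{k-1}$. This allows equations that are linear in all but $O(\sqrt b)$ variables, and the B\'ezout bound becomes independent of $a_k$.

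Section~\ref{sec:shapes} shows that these constructions cover every shape, with a polynomial gain away from one extremal shape. That gain removes the logarithms.

\section{Reduction to complete hosts}\label{sec:reduce}

For positive integers $\bn=(n_1,\dots,n_r)$, let $Q(\bn)$ be the complete $r$-partite $r$-graph with these part sizes, and put $z(\bn)=\ex(Q(\bn),K)/\prod_i n_i$. The function $z$ is positive and symmetric. Adding isolated vertices shows that
\begin{equation}\label{eq:pad}
z(\bn')\ge B^{-r}z(\bn)\qquad\text{if }n_i\le n_i'\le Bn_i\text{ for all }i.
\end{equation}
We record shapes logarithmically. Let
\[
\mathcal C=\{x=(x_2,\dots,x_r)\in\mathbb R^{r-1}:0\le x_2\le\dots\le x_r\},\qquad\text{with the convention }x_1:=x_2 .
\]
For an integer point $x\in\mathcal C$, put $Z(x)=z(2^{x_1},\dots,2^{x_r})$. Let $\Lambda_L$ be the set of integer points of $\mathcal C$ with $x_2+\dots+x_r=L$.

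In any copy of $K$ in an $r$-partite $r$-graph, two vertices of the same class complete a common $(r-1)$-set to an edge, so they lie in the same part. Hence the classes of the copy lie in the $r$ parts, one in each, in some order.

Let $H$ be $r$-partite with parts $V_1,\dots,V_r$. For an edge $e$, let $d_i(e)$ be the number of edges containing $e\setminus V_i$.

\begin{lem}\label{lem:codeg}
If $H$ has maximum degree at most $\Delta$, then at least half of its edges $e$ satisfy
\begin{equation}\label{eq:good}
\prod_{i\ne j}d_i(e)\le(2r)^{r-1}\Delta\qquad\text{for every }j\in[r].
\end{equation}
\end{lem}

\begin{proof}
The argument is a pointwise version of the usual proof of Han's entropy inequality. By symmetry, it suffices to show that the inequality for $j=1$ fails for at most $e(H)/(2r)$ edges.

Let $N_i(e)$ be the number of edges that agree with $e$ in $V_1,\dots,V_i$. For $2\le i\le r$, put $p_i(e)=N_i(e)/N_{i-1}(e)$. Then $\prod_{i=2}^rp_i(e)=1/N_1(e)\ge1/\Delta$.

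Fix $i\ge2$ and partition the edges into classes according to $e\setminus V_i$. The edges of a class $\mathcal L$ agree in $V_1,\dots,V_{i-1}$ and have distinct vertices in $V_i$, so $\sum_{e\in\mathcal L}p_i(e)\le1$. Each of them has $d_i(e)=|\mathcal L|$. Summing over the classes gives $\sum_ed_i(e)p_i(e)\le e(H)$. By the AM--GM inequality,
\[
\sum_e\Bigl(\frac1\Delta\prod_{i=2}^rd_i(e)\Bigr)^{1/(r-1)}\le\sum_e\frac1{r-1}\sum_{i=2}^rd_i(e)p_i(e)\le e(H).
\]
So at most $e(H)/(2r)$ summands on the left exceed $2r$.
\end{proof}

\begin{prop}\label{prop:reduce}
There is $c>0$ such that, for every $\Delta\ge1$ and $L=\lceil\log_2((4r)^{r-1}\Delta)\rceil$,
\[
\rho(\Delta)\ge c\Bigl(\sum_{x\in\Lambda_L}\frac1{Z(x)}\Bigr)^{-1}.
\]
\end{prop}

\begin{proof}
Let $H_0$ have maximum degree at most $\Delta$. A random partition gives an $r$-partite subgraph $H$ with $e(H)\ge r^{-r}e(H_0)$.

For an edge $e$ of $H$ satisfying \eqref{eq:good}, choose a permutation $\pi$ with $d_{\pi(1)}(e)\le\dots\le d_{\pi(r)}(e)$. The integers $\lceil\log_2d_{\pi(i)}(e)\rceil$ for $2\le i\le r$ have sum at most $L$. By increasing the last one, we obtain $x\in\Lambda_L$ with $d_{\pi(i)}(e)\le2^{x_i}$ for all $1\le i\le r$. Assign one such pair $(\pi,x)$ to $e$, and let $H_{\pi,x}$ consist of the edges assigned this pair. We claim that
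\begin{equation}\label{eq:class}
\ex(H_{\pi,x},K)\ge\tfrac12(2r)^{-r}Z(x)\,e(H_{\pi,x}).
\end{equation}

Put $n_{\pi(i)}=2^{x_i}$, and let $J$ be a largest $K$-free subgraph of $Q(2r\bn)$. Let $\phi$ map each vertex of $V_i$ independently and uniformly to the $i$th part of $Q(2r\bn)$. Keep an edge $e$ of $H_{\pi,x}$ if $\phi(e)\in E(J)$ and $\phi(f)\ne\phi(e)$ for every $f\in E(H)$ with $|e\cap f|=r-1$.

The first condition has probability $z(2r\bn)\ge(2r)^{-r}Z(x)$, by \eqref{eq:pad}. Given the values of $\phi$ on $e$, the second fails with probability at most $\sum_id_i(e)/(2rn_i)\le1/2$. If the kept edges contained a copy of $K$, the second condition would make $\phi$ injective on that copy, and its image would be a copy of $K$ in $J$. This proves \eqref{eq:class}.

By Lemma~\ref{lem:codeg} and \eqref{eq:class},
\[
\tfrac12r^{-r}e(H_0)\le\sum_{\pi,x}e(H_{\pi,x})\le2(2r)^r\,r!\;\ex(H_0,K)\sum_{x\in\Lambda_L}\frac1{Z(x)}.\qedhere
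\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transfer}]
The upper bound is immediate. Take $L$ as in Proposition~\ref{prop:reduce} and $B=2(4r)^{r-1}$, so that $2^L\le B\Delta$. For $x\in\Lambda_L$, put $n_i=\lceil2^{x_i}/(2B)\rceil$. Either all $n_i$ equal $1$, or $n_r\le2^{x_r}/B$. In both cases $Q(\bn)$ has maximum degree $n_2\cdots n_r\le\Delta$. Hence $Z(x)\ge(2B)^{-r}\zeta(\Delta)$ by \eqref{eq:pad}. Since $|\Lambda_L|\le(L+1)^{r-2}$, Proposition~\ref{prop:reduce} gives the lower bound.
\end{proof}

\section{An almost linear algebraic construction}\label{sec:alg}

Let $b$ be a positive integer. Call a tuple $(h,d,\delta_1,\dots,\delta_h)$ of positive integers \emph{$b$-admissible} if
\begin{align}
(h+1-i)^2+\binom{i+d}{i}&>b\qquad(0\le i\le h),\label{eq:adm1}\\
\binom{i+\delta_i}{i}&>b\qquad(1\le i\le h).\label{eq:adm2}
\end{align}
Let $D(b)$ be the minimum of $d^h\delta_1\cdots\delta_h$ over $b$-admissible tuples.

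\begin{lem}\label{lem:D}
We have $D(3)\le6$. There is an absolute constant $\kappa\ge1$ such that $b\le D(b)\le e^{\kappa\sqrt b}$ for all $b\ge1$.
\end{lem}

\begin{proof}
The tuple $(h,d,\delta_1)=(1,2,3)$ is $3$-admissible. Condition \eqref{eq:adm2} forces $\delta_1\ge b$, so $D(b)\ge b$.

For the upper bound, put $i_0=\lceil(6b)^{1/3}\rceil$, $h=\lceil\sqrt b\rceil+i_0$ and $d=3$. Take $\delta_i=b$ for $i<i_0$ and $\delta_i=3$ for $i\ge i_0$. If $i\ge i_0$, then $\binom{i+3}{i}>i^3/6\ge b$. If $i<i_0$, then $(h+1-i)^2>b$, and $\binom{i+b}{i}>b$ provided $i\ge1$. So the tuple is admissible, and $D(b)\le9^hb^{i_0}=e^{O(\sqrt b)}$.
\end{proof}

Algebraic sets below are closed subsets of affine space over $\overline{\F}_q$. The degree of an algebraic set is the sum of the degrees of all its irreducible components. In particular, the degree of a finite set is its cardinality. Degree is unchanged by injective affine-linear maps and by taking a product with an affine space. We use B\'ezout's inequality $\deg(X\cap X')\le\deg X\cdot\deg X'$ \cite[Theorem 1]{Heintz}.

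One consequence is that the graph of a polynomial map $\Aff^h\to\Aff^m$ with coordinates of degree at most $d$, where $d\ge1$, has degree at most $d^h$. Indeed, its intersection with $h$ generic hyperplanes corresponds to a finite set in $\Aff^h$ defined by $h$ equations of degree at most $d$.

The next lemma is a version of the Hilbert function estimate in \cite{Bukh}.

\begin{lem}\label{lem:cut}
Let $X\subseteq\Aff^N$ have dimension at most $i$, where $i\ge1$. Let $f$ be uniformly random among polynomials over $\F_q$ of degree at most $\delta$ with $f(0)=0$. Then
\[
\Pr\bigl[\dim(X\cap\{f=0\})\ge i\bigr]\le\deg X\cdot q^{1-\binom{i+\delta}{i}}.
\]
\end{lem}

\begin{proof}
The event requires $f$ to vanish on one of the at most $\deg X$ components of dimension $i$. On such a component, some $i$ coordinate functions are algebraically independent. So the $\binom{i+\delta}{i}-1$ nonconstant monomials of degree at most $\delta$ in these coordinates are linearly independent there. Given all other coefficients of $f$, at most one choice of the coefficients of these monomials makes $f$ vanish on the component.
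\end{proof}

Fix $m\ge1$ and a $b$-admissible tuple attaining $D(b)$. Write points of $\Aff^{m+h}$ as $(u,v)$, with $u\in\Aff^m$ and $v\in\Aff^h$. Let $\mathcal P$ be the space of polynomials over $\F_q$ of the form
\[
\ell(u)+\psi(v),\qquad \ell\text{ a linear form},\quad\deg\psi\le d .
\]
Let $\mathcal F_i$ be the space of all polynomials over $\F_q$ in $(u,v)$ of degree at most $\delta_i$. These spaces are invariant under translation by points of $\F_q^{m+h}$. They contain all affine-linear functions, so a uniformly random member of any of them takes independent uniform values at any two distinct points of $\F_q^{m+h}$.

\begin{lem}\label{lem:fibre}
Let $P_1,\dots,P_m\in\mathcal P$ and $F_i\in\mathcal F_i$ $(1\le i\le h)$ be independent and uniformly random, conditioned on all vanishing at a given point $\omega\in\F_q^{m+h}$. Then they have more than $D(b)$ common zeros with probability $O_{m,b}(q^{-b})$.
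\end{lem}

\begin{proof}
By translation we may assume $\omega=0$, so the conditioning just sets the constant terms to zero. Write $(P_1,\dots,P_m)=Mu+\Psi(v)$. Here $M$ is a uniformly random $m\times m$ matrix, independent of the vector of polynomials $\Psi$. Let
\[
X=\{(u,v):Mu+\Psi(v)=0\}.
\]
The injective linear map $(u,v)\mapsto(u,v,-Mu)$ identifies $X$ with the intersection of $\{(u,v,v'):v'=\Psi(v)\}$ and a linear subspace. Hence $\deg X\le d^h$ always. We claim that
\begin{equation}\label{eq:dim}
\Pr[\dim X>h]=O(q^{-b}).
\end{equation}

For $0\le\nu\le m$, the matrix $M$ has corank at least $\nu$ with probability at most $\binom m\nu q^{-\nu^2}$, because some $\nu$ rows must lie in the span of the other $m-\nu$. By \eqref{eq:adm1} with $i=0$ we have $(h+1)^2\ge b$. So the corank exceeds $h$ with probability $O(q^{-b})$. If the corank is $0$, then $\dim X=h$.

Now fix $M$ of corank $\nu$, where $1\le\nu\le h$. Choose a $\nu\times m$ matrix $R$ over $\F_q$ of rank $\nu$ with $RM=0$. The entries of $R\Psi$ are independent uniformly random polynomials in $v$ of degree at most $d$ with zero constant term. Put $i=h-\nu+1$. Apply Lemma~\ref{lem:cut} to these entries in turn, in dimensions $h,h-1,\dots,i$; all sets that arise have degree at most $d^h$. We find that $\{v:R\Psi(v)=0\}$ has dimension at most $h-\nu$, except with probability $O(q^{1-\binom{i+d}{i}})$. The projection $(u,v)\mapsto v$ maps $X$ into this set, with fibres of dimension at most $\nu$. So outside the exceptional event, $\dim X\le h$. The contribution of corank $\nu$ to \eqref{eq:dim} is therefore
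\[
O\bigl(q^{-(h+1-i)^2+1-\binom{i+d}{i}}\bigr)=O(q^{-b}),
\]
by \eqref{eq:adm1}. This proves \eqref{eq:dim}.

Finally, suppose $\dim X\le h$, and intersect $X$ with the zero sets of $F_h,F_{h-1},\dots,F_1$ in this order. All sets that arise have degree at most $d^h\delta_1\cdots\delta_h=D(b)$. By Lemma~\ref{lem:cut} and \eqref{eq:adm2}, the polynomial $F_i$ cuts a set of dimension at most $i$ down to dimension at most $i-1$, except with probability at most $D(b)q^{-b}$. If no step fails, the final set is finite and has at most $D(b)$ points.
\end{proof}

A copy of $K_{s_1,\dots,s_k}$ can lie in a $k$-partite host with its classes in any order, and we must exclude all orders. For a given $k$ and $1\le j<k$, let $t^{(j)}=(t^{(j)}_1,\dots,t^{(j)}_{k-1})$ be the nondecreasing sequence obtained from $(s_1,\dots,s_k)$ by deleting $s_j$. Put
\[
m=a_k,\qquad m_j=\prod_{i<k}t^{(j)}_i=\frac{ms_k}{s_j}\ge m .
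\]

\begin{prop}\label{prop:alg}
Let $2\le k\le r$ and $D(b)<s_k$. There is $\varepsilon>0$ such that the following holds. Let $q$ be prime, and let $n_1\le\dots\le n_k$ be positive integers with
\[
n_k\le q^m,\qquad\prod_{i<k}n_i^{s_i-1}\le\varepsilon q^{m-1+b},\qquad\prod_{i<k}n_i^{t^{(j)}_i-1}\le\varepsilon q^{2m_j-m-1}\quad(1\le j<k).
\]
Then the complete $k$-partite $k$-graph with part sizes $n_1,\dots,n_k$ has a $K_{s_1,\dots,s_k}$-free subgraph with at least $n_1\cdots n_k/(4q)$ edges.
\end{prop}

\begin{proof}
Let $W=V_1\times\dots\times V_{k-1}$, where $|V_i|=n_i$. Choose $P_e\in\mathcal P$ for $e\in W$ and $F_i\in\mathcal F_i$ for $1\le i\le h$, all independently and uniformly. Let $U$ be the set of common zeros of $F_1,\dots,F_h$ in $\F_q^{m+h}$. Let $G$ be the $k$-graph with parts $V_1,\dots,V_{k-1},U$ whose edges are the pairs $(e,\omega)\in W\times U$ with $P_e(\omega)=0$. Then $\E|U|=q^m$ and $\E\,e(G)=|W|q^{m-1}$.

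Fix $(e,\omega)\in W\times\F_q^{m+h}$ and condition on its being an edge. We bound the probability that it lies in a copy of $K_{s_1,\dots,s_k}$. Such a copy has the form $S\times T$, where $S=S_1\times\dots\times S_{k-1}$ is a grid containing $e$, and $\omega\in T\subseteq U$. For a nondecreasing sequence $t$, the number of grids containing $e$ whose side lengths are a permutation of $t$ is at most $(k-1)!\prod_{i<k}n_i^{t_i-1}$, by the rearrangement inequality.

\emph{Copies with $|T|=s_k$.} The sides of $S$ are a permutation of $(s_1,\dots,s_{k-1})$, so $|S|=m$. For a given $S$, all $P_f$ with $f\in S\setminus\{e\}$ vanish at $\omega$ with probability $q^{-(m-1)}$. Given this, Lemma~\ref{lem:fibre} shows that a suitable $T$ exists with probability $O(q^{-b})$, because $s_k>D(b)$. Summing over $S$ gives $O(\varepsilon)$.

\emph{Copies with $|T|=s_j$ for some $j<k$.} The sides of $S$ are a permutation of $t^{(j)}$, so $|S|=m_j$. The set $T$ contains a point $\omega'\ne\omega$. For given $S$ and $\omega'$, the conditional probability that $\omega'\in U$ and every $P_f$ with $f\in S$ vanishes at both $\omega$ and $\omega'$ is $q^{-h}q^{-(2m_j-1)}$. Summing over the fewer than $q^{m+h}$ points $\omega'$, and then over $S$ and $j$, again gives $O(\varepsilon)$.

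Choose $\varepsilon$ so that the total is at most $1/2$. Delete from $G$ every edge lying in a copy of $K_{s_1,\dots,s_k}$, and call the result $G'$. Then
\[
\E\,e(G')\ge\tfrac12|W|q^{m-1}=\frac{|W|}{4q}\,\E\bigl(|U|+q^m\bigr).
\]
So some outcome has $e(G')\ge\frac{|W|}{4q}\max\{|U|,n_k\}$. If $|U|\le n_k$, add isolated vertices to $U$ until it has size $n_k$. Otherwise keep the $n_k$ vertices of $U$ of largest degree.
\end{proof}

\section{Covering all shapes}\label{sec:shapes}

Put
\[
\sigma=(s_1-1)^2,\qquad g_k=s_k-s_{k-1}-s_1+1\quad(3\le k\le r).
\]
For $3\le k\le r$, let $(\mathrm N_k)$ be the following numerical condition: $g_3\ge0$, and there is a positive integer $b$ with
\begin{equation}\label{eq:N}
b\le2g_k,\qquad\sigma(s_k-1)<b\,g_k,\qquad D(b)<s_k .
\end{equation}
Theorem~\ref{thm:main} will follow from the next statement.

\begin{thm}\label{thm:general}
Suppose that $(\mathrm T_2)$ holds, and that for each $3\le k\le r$ at least one of $(\mathrm T_k)$ and $(\mathrm N_k)$ holds. Then $\rho(\Delta)=\Theta(\Delta^{-1/A})$.
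\end{thm}

\subsection{Three bounds for complete hosts}

Call a function $\lambda:\mathcal C\to[0,\infty)$ \emph{valid} if there is $c>0$ such that $Z(x)\ge c\,2^{-\lambda(x)}$ for all integer points $x\in\mathcal C$. The minimum of finitely many valid functions is valid.

\begin{lem}\label{lem:valid}
The following functions are valid. All sums start at $i=1$.
\begin{enumerate}
\item[(i)] For $1\le k\le r$, the function $\displaystyle\lambda_k^{\mathrm R}(x)=\frac{\sum_{i\le k}(s_i-1)x_i}{a_{k+1}-1}$.
\item[(ii)] If $(\mathrm T_k)$ holds, the function $\lambda_k^{\mathrm T}(x)=x_k/a_k$.
\item[(iii)] If $k\ge2$ and $D(b)<s_k$, then in the notation of Proposition~\ref{prop:alg}, the function
\[
\lambda_k^{\mathrm N}(x)=\max\Biggl\{\frac{x_k}{m},\ \ \frac{\sum_{i<k}(s_i-1)x_i}{m-1+b},\ \ \max_{j<k}\frac{\sum_{i<k}(t^{(j)}_i-1)x_i}{2m_j-m-1}\Biggr\}.
\]
\end{enumerate}
\end{lem}

\begin{proof}
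Let $|V_i|=n_i=2^{x_i}$. If $G\subseteq V_1\times\dots\times V_k$ is $K_{s_1,\dots,s_k}$-free, then $G\times V_{k+1}\times\dots\times V_r$ is $K$-free. This is because any $k$ of the class sizes of $K$, listed in nondecreasing order, are at least $s_1,\dots,s_k$ respectively. (The same lifting is used in \cite{SV}.) So in each case it suffices to find such a $G$ of density $\Omega(2^{-\lambda(x)})$.

(i) Select each element of $V_1\times\dots\times V_k$ independently with probability $p=2^{-\lambda_k^{\mathrm R}(x)}/(2\,k!)$. Given that an edge is selected, it lies in a selected copy of $K_{s_1,\dots,s_k}$ with probability at most $k!\,p^{a_{k+1}-1}\prod_{i\le k}n_i^{s_i-1}\le1/2$. Deleting all such edges leaves expected density at least $p/2$.

(ii) Take a $K_{s_1,\dots,s_k}$-free $k$-graph on $kn_k$ vertices with density $\Omega(n_k^{-1/a_k})$, and choose $V_1,\dots,V_k$ as random disjoint sets of its vertices. The expected density between them is the same.

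(iii) All denominators in $\lambda_k^{\mathrm N}$ are positive integers. We may assume $\varepsilon\le1$ in Proposition~\ref{prop:alg}. By Bertrand's postulate, there is a prime $q$ between $\varepsilon^{-1}2^{\lambda_k^{\mathrm N}(x)}$ and twice that number. This $q$ satisfies the hypotheses of the proposition.
\end{proof}

\subsection{Every shape but one does strictly better}

Let $\Pi=\{x\in\mathcal C:x_2+\dots+x_r=A\}$. This is a convex polytope containing $a=(a_2,\dots,a_r)$. For $x\in\Pi$, put
\[
y_i=x_i-a_i\quad(2\le i\le r),\qquad Y_l=\sum_{i=2}^ly_i\quad(1\le l\le r),
\]
so that $Y_1=Y_r=0$. For any numbers $c_2,\dots,c_l$, summation by parts gives
\begin{equation}\label{eq:abel}
\sum_{i=2}^lc_iy_i=c_lY_l-\sum_{i=2}^{l-1}(c_{i+1}-c_i)Y_i .
\end{equation}
Let $w_2=s_1+s_2-2$, and $w_i=s_i-1$ for $i\ge3$. We have $\sum_{i=1}^l(s_i-1)a_i=a_{l+1}-1$ and $x_1-a_1=s_1-1+y_2$. Hence, for $l\ge2$,
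\begin{equation}\label{eq:Phi}
\Phi_l:=\sum_{i=1}^l(s_i-1)x_i-(a_{l+1}-1)=\sigma+\sum_{i=2}^lw_iy_i .
\end{equation}
Note that $w_k-w_{k-1}\ge g_k$ for $k\ge3$, and that $w_2\le w_3\le\dots\le w_r$ if $g_3\ge0$.

Under the hypotheses of Theorem~\ref{thm:general}, let $\lambda$ be the minimum of the following functions: every $\lambda_k^{\mathrm R}$; every $\lambda_k^{\mathrm T}$ for which $(\mathrm T_k)$ holds; and every $\lambda_k^{\mathrm N}$ for which $(\mathrm N_k)$ holds, with a fixed $b$ satisfying \eqref{eq:N} for that $k$. Then $\lambda$ is valid.

\begin{lem}\label{lem:strict}
We have $\lambda(a)\le1$, and $\lambda(x)<1$ for every $x\in\Pi\setminus\{a\}$.
\end{lem}

\begin{proof}
First, $\lambda(a)\le\lambda_2^{\mathrm T}(a)=1$. Now let $x\ne a$. There is $k\ge2$ such that
\begin{equation}\label{eq:k}
Y_1,\dots,Y_{k-1}\ge0,\qquad Y_k\le0,\qquad y_k<0 .
\end{equation}
Indeed, if some $Y_l$ is negative, let $k$ be the first such index. Otherwise let $k-1$ be the last index with $Y_{k-1}>0$.

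If $(\mathrm T_k)$ holds, then $\lambda(x)\le x_k/a_k<1$. So assume that $k\ge3$ and $(\mathrm N_k)$ holds. Write $Y=Y_{k-1}$ and $g=g_k>0$.

\medskip\noindent\emph{Case 1: $Y>\sigma/g$.} By \eqref{eq:abel}, \eqref{eq:Phi} and \eqref{eq:k},
\[
\Phi_k\le\sigma-(w_k-w_{k-1})Y\le\sigma-gY<0 .
\]
Hence $\lambda_k^{\mathrm R}(x)<1$.

\medskip\noindent\emph{Case 2: $Y\le\sigma/g$.} We show that every term in the definition of $\lambda_k^{\mathrm N}(x)$ is less than $1$. For the first term, this is the inequality $y_k<0$. For the second, \eqref{eq:abel} and \eqref{eq:N} give
\[
\Phi_{k-1}\le\sigma+w_{k-1}Y\le\frac{\sigma(g+w_{k-1})}{g}\le\frac{\sigma(s_k-1)}{g}<b .
\]
This says that $\sum_{i<k}(s_i-1)x_i<m-1+b$.

For the remaining terms, fix $j<k$ and write $t=t^{(j)}$. Then
\begin{equation}\label{eq:three}
\sum_{i=1}^{k-1}(t_i-1)x_i=\sum_{i=1}^{k-1}(t_i-1)a_i+(t_1-1)(x_1-1)+\sum_{i=2}^{k-1}(t_i-1)y_i .
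\end{equation}
We bound the three terms on the right.
\begin{itemize}
\item Since $a_i\le t_1\cdots t_{i-1}$, the first term is at most $m_j-1$, by telescoping.
\item By \eqref{eq:N} and Lemma~\ref{lem:D}, we have $(s_k-1)Y<b\le D(b)\le s_k-1$, so $Y<1$. Hence $x_1\le x_{k-1}=a_{k-1}+Y-Y_{k-2}\le a_{k-1}+1$. The second term is therefore at most $(t_1-1)a_{k-1}$.
\item Since $t$ is nondecreasing and $t_{k-1}=s_k$, identity \eqref{eq:abel} shows that the third term is at most $(s_k-1)Y<b\le2g\le a_{k-1}g$.
\end{itemize}
So the sum in \eqref{eq:three} is less than $m_j-1+a_{k-1}(t_1-1+g)$.

Next, $t_1+s_j\le s_1+s_{k-1}$. For $j\ge2$ this holds because $t_1=s_1$, and for $j=1$ because $t_1=s_2\le s_{k-1}$. Therefore
\[
t_1-1+g=s_k-s_{k-1}-s_1+t_1\le s_k-s_j .
\]
Also $a_{k-1}=m/s_{k-1}\le m/s_j$. It follows that $a_{k-1}(t_1-1+g)\le m(s_k-s_j)/s_j=m_j-m$. So the sum in \eqref{eq:three} is less than $2m_j-m-1$, as required.
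\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The upper bound is \eqref{eq:upper}. For the lower bound, note that $\lambda$ is obtained from finitely many linear forms by taking minima and maxima. The hyperplanes on which two distinct forms agree divide $\Pi$ into finitely many convex polytopes, and $\lambda$ is linear on each. By Lemma~\ref{lem:strict}, there is $\eta>0$ such that
\[
\lambda(x)+\eta\|x-a\|_1\le1
\]
at every vertex of these polytopes. The left side is convex on each polytope, so the inequality holds throughout $\Pi$.

Take $L$ as in Proposition~\ref{prop:reduce} and put $\tau=L/A$. Since $\lambda$ is positively homogeneous, $\lambda(x)\le\tau-\eta\|x-\tau a\|_1$ for all $x\in\Lambda_L$. Since $\lambda$ is valid,
\[
\sum_{x\in\Lambda_L}\frac1{Z(x)}\le O(2^\tau)\sum_{x\in\mathbb Z^{r-1}}2^{-\eta\|x-\tau a\|_1}\le O(2^\tau)\Bigl(\frac2{1-2^{-\eta}}\Bigr)^{r-1}=O(\Delta^{1/A}).
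\]
Proposition~\ref{prop:reduce} now gives $\rho(\Delta)=\Omega(\Delta^{-1/A})$.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:main} and Corollary~\ref{cor:all}}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We check the hypotheses of Theorem~\ref{thm:general}. In case (a) they hold by assumption.

(b) The hypothesis implies $\ln s_k\ge\sqrt C\,s_1$ for all $k\ge2$. For large $C$ this gives $s_2>9^{s_1}s_1^{4s_1^{2/3}}$, so $(\mathrm T_2)$ holds by Bukh's theorem.

Let $k\ge3$, $\ell=\ln s_k$ and $b=\lfloor\ell^2/(2\kappa^2)\rfloor$. By Lemma~\ref{lem:D}, $D(b)\le e^{\ell/\sqrt2}<s_k$. If $C$ is large, then so is $\ell$, and we have $b\ge\ell^2/(4\kappa^2)$ and $s_k\ge\ell^4$. Hence
\[
g_k\ge\frac{Cs_1^2s_k}{\ell^2}-s_1\ge\frac{Cs_1^2s_k}{2\ell^2}\ge\ell^2\ge b,
\qquad
b\,g_k\ge\frac{Cs_1^2s_k}{8\kappa^2}>\sigma(s_k-1).
\]
In particular $g_3\ge0$. So $(\mathrm N_k)$ holds for all $k\ge3$.

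(c) Here $(\mathrm T_2)$ holds because $s_2>(s_1-1)!$, and $\sigma=1$. Take $b=3$. For $k\ge3$ we have $D(3)\le6<s_k$ and
\[
3g_k=3s_k-3(s_{k-1}+1)\ge s_k\ge7 .
\]
So $(\mathrm N_k)$ holds for all $k\ge3$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
By Proposition~\ref{prop:reduce}, the bound $|\Lambda_L|\le(L+1)^{r-2}$ and homogeneity, the following holds. If at each $x\in\Pi$ one of the valid functions in Lemma~\ref{lem:valid}(i) or (ii) is at most $\mu$, then $\rho(\Delta)=\Omega(\Delta^{-\mu/A}(\log\Delta)^{2-r})$.

(a) Let $\mu=rA/((r-1)(A+1))$. For $x\in\Pi$ we have $x_1\le A/(r-1)$, so $\sum_{i=1}^r(x_i-\mu a_i)\le0$. Let $k\ge1$ be least such that $\sum_{i=1}^k(x_i-\mu a_i)\le0$. The earlier partial sums are positive and the $s_i$ are nondecreasing, so summation by parts gives $\sum_{i=1}^k(s_i-1)(x_i-\mu a_i)\le0$. That is, $\lambda_k^{\mathrm R}(x)\le\mu$.

(b) For $x\in\Pi$, let $k\ge2$ be least such that $Y_k\le0$. If $k=2$, then $\lambda_2^{\mathrm T}(x)\le1$. If $k\ge3$, then \eqref{eq:abel} and \eqref{eq:Phi} give $\Phi_k\le\sigma$, because $g_3\ge0$. So $\lambda_k^{\mathrm R}(x)\le1+\sigma/(a_{k+1}-1)\le1+\theta$.
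\end{proof}

\end{document}
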